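# Optimal Innovation Procurement with Asymmetric Technologies

Claude

*Autonomous unpublished manuscript*

**Abstract:** Which mechanism is best for a buyer who funds several dissimilar approaches to one problem? We study the model of Qiu and Snyder (2026) with no restriction on the form of payments, on disclosure, or on the timing of effort. For all technologies and horizons, interdependent contracts that can delay, slow, and terminate firms are optimal among all mechanisms, and every experimentation policy has an explicit least cost. When beliefs drift downward, an ascending clock is optimal whenever its duration, given by a formula, fits within the horizon. This always holds under symmetry. With the same drift and any horizon, mechanisms that can only terminate firms secure one half of the optimal payoff, and no larger fraction can be guaranteed. The explicit solution cannot be extended to all horizons in a tractable form, because finding the optimal early effort is NP-hard in every learning regime.

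**Journal of Economic Literature codes:** O31, D82, D86, H57

## 1. Introduction

A health agency that wants a new vaccine may fund a fast platform with a good track record alongside a slow and speculative one. It can start both at once, hold one in reserve, or have them compete for a prize. How should it pace the two projects, and what is the cheapest way to pay for the work?

Qiu and Snyder (2026), henceforth QS, introduce *interdependent contracts* for this problem. These reward each firm for its own results but may end its work in response to its rivals' results. Their first main result, Theorem 1, assumes that every approach can produce a contractable breakdown. It shows that such contracts are optimal among mechanisms in which firms work at full effort until resolved or permanently terminated. It also finds the optimal termination rule for identical firms whose beliefs drift downward. Their Theorem 5 treats identical firms without breakdowns, with full effort, symmetric termination, and concealed rival outcomes. QS leave the asymmetric policy open, and neither theorem concerns the optimum over all mechanisms.

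Our first main result removes these restrictions (Theorem 1). We find the least cost of inducing *any* experimentation policy in *any* mechanism, for arbitrary firms with or without breakdowns. Interdependent contracts attain this cost once they may prescribe the pace of work and vary the breakthrough payment over time. The buyer's problem is therefore that of a planner who pays an explicit *virtual cost* for each success.

Our second main result solves this problem for asymmetric firms with downward-drifting beliefs (Theorem 2). The buyer raises a common price and paces each firm so that its virtual cost tracks the price. She stops when the price reaches the value of one more innovation. This clock is optimal whenever it fits within the horizon. If only one innovation is wanted, its payoff is attainable only in that case. For other drifts, a modified clock has a loss that vanishes exponentially in the horizon (Proposition 1).

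We then consider arbitrary horizons. Under downward drift, contracts with constant payments, individual deadlines, and a success cutoff earn half of the optimum. No mechanism in the class covered by QS's Theorem 1 guarantees more, so pacing can nearly double the buyer's payoff (Theorem 3). Finally, one would like an explicit optimal policy for every horizon. Unless P = NP, no such policy can be evaluated in polynomial time (Theorem 4).

### 1.1. Literature Review

The rent that an experimenting agent earns from control over his own beliefs is studied by Bergemann and Hege (1998), Hörner and Samuelson (2013), and Halac, Kartik, and Liu (2016). Li (2026) adds privately observed findings. Halac, Kartik, and Liu (2017) and Moroni (2022) study several agents who learn about a common project, whereas our approaches are independent.

From QS we take the zero-rent payments for breakthroughs and breakdowns, the virtual cost function, and the conditional-expectation payment of their Lemma 4. That payment resembles the threshold payments of Myerson (1981). QS derive it for full effort up to a termination date about which the firm receives no advance information. We show that it is optimal for every policy and every disclosure rule.

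Our clock is an index policy in the tradition of Weitzman (1979). The upper bound that verifies it is a continuous-time form of an argument of Dumitriu, Tetali, and Winkler (2003), Kleinberg, Waggoner, and Weyl (2016), and Gupta, Jiang, Scully, and Singla (2019). Their search problems have no deadline and no limited-liability rents. Our contributions here are the link to optimal mechanisms and the horizon that the policy requires.

Theorem 3 adapts the median threshold of Samuel-Cahn (1984) and the classical example that makes the prophet inequality tight. Chawla, Devanur, and Lykouris (2020) study static prices for several units. Amanatidis et al. (2024) study search under time constraints, and Dughmi, Kalayci, Livanos, and Prasad (2026) prove hardness for search in batches with setup costs. Our hardness result uses only exponential technologies with a common flow cost. Its last step reads subset sums from a piecewise polynomial, in the spirit of Dyer and Frieze (1988).

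## 2. Model

### 2.1. Environment

The environment is that of QS. There are $n$ firms and a horizon $T<\infty$. Firm $i$'s approach is feasible with probability $\delta_i\in(0,1)$, independently across firms. The firm chooses hidden effort $\alpha_i(t)\in[0,1]$ at flow cost $c\alpha_i(t)$, where $c>0$.

A feasible approach yields a breakthrough (a success) at rate $\lambda_i\alpha_i(t)$, where $\lambda_i>0$. An infeasible approach yields a breakdown at rate $\mu_i\alpha_i(t)$, where $\mu_i\ge0$. Either outcome resolves the approach, is seen by the firm and the principal, and is contractable. Firm $i$ has *downward drift* if $\lambda_i>\mu_i$. This includes *pure good news*, $\mu_i=0$.

Equivalently, nature draws $\omega_i=(\theta_i,E_i)$, where $\theta_i$ records feasibility and the approach is resolved when cumulative effort reaches $E_i$. The threshold $E_i$ is exponential with rate $\lambda_i$ if the approach is feasible and rate $\mu_i$ otherwise. Let $\beta_i=(1-\delta_i)/\delta_i$ and

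$$
H_i(x)=\delta_i(1-e^{-\lambda_ix}),\qquad w_i=H_i',\qquad S_i(x)=\delta_ie^{-\lambda_ix}+(1-\delta_i)e^{-\mu_ix},
$$

$$
F_i(x)=\frac{cS_i(x)}{w_i(x)}=\frac{c}{\lambda_i}\left(1+\beta_ie^{(\lambda_i-\mu_i)x}\right).
$$

After effort $x$, the firm has succeeded with probability $H_i(x)$ and is unresolved with probability $S_i(x)$. The success prize $F_i(x)$ just covers the cost of further work.

### 2.2. Payoffs

Everyone is risk neutral, and there is no discounting. A firm receives a nonnegative payment and bears its effort cost. If $Y$ is the set of successful firms, the principal receives $V(|Y|)$ less all payments. We set $V(0)=0$ and assume that $\Delta V(k)=V(k+1)-V(k)$ is nonnegative and nonincreasing.

### 2.3. Mechanisms

A *mechanism* commits the principal to a communication protocol and to nonnegative payments. Messages may be public or private and may travel in both directions. Messages and payments may depend on all observed outcomes, their dates, earlier messages, and randomization. We consider Nash equilibria in which play is well defined. Let $\Pi^*$ be the supremum of the principal's expected payoff over all mechanisms and equilibria. As in QS, a firm may be asked to act as prescribed when it is indifferent.

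An *interdependent contract* sends a firm *work orders*, that is, recommended effort levels that may depend on all past outcomes. It pays the firm only upon its own outcome, in an amount determined by what the firm has been told up to that date. This extends the contracts of QS, whose orders are always to work at full effort until told to stop.

### 2.4. Policies

Let $\xi$ collect all randomization devices, which are independent of $\omega$. A *policy* specifies cumulative efforts $A_i(t)$, measurable in $(t,\omega,\xi)$. Each path starts at zero, is nondecreasing and 1-Lipschitz, and stops on reaching $E_i$. A policy is nonanticipating: the paths up to $t$ do not change if $\omega$ is replaced by a state that gives the same dated outcomes along them. Every equilibrium of every mechanism induces a policy.

We say that firm $i$ is *held unresolved* when $E_i$ is replaced by a value above $T$. Let $\hat A_i$ be its effort path in that case, and call $\sigma_i=\hat A_i(T)$ its *quota*. The quota depends only on $(\omega_{-i},\xi)$ and is therefore independent of $\omega_i$. Nonanticipation gives $A_i=\min\{\hat A_i,E_i\}$. Hence $i\in Y$ exactly when approach $i$ is feasible and $E_i\le\sigma_i$.

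## 3. General Technologies: Optimality of Interdependent Contracts

Define the *virtual cost* of a success obtained at cumulative effort $x$ by

$$
\kappa_i(x)=\frac{c}{\lambda_i}\left(1+\beta_ie^{g_ix}\right),\qquad
g_i=\begin{cases}\lambda_i-\mu_i,&\mu_i>0,\\ 2\lambda_i,&\mu_i=0.\end{cases}
$$

Let $C_i(x)=\int_0^x\kappa_iw_i$. Differentiation shows that $C_i(x)=\int_0^xcS_i$ if $\mu_i>0$, and $C_i(x)=F_i(x)H_i(x)$ if $\mu_i=0$. Since $\sigma_i$ is independent of $\omega_i$, every policy satisfies

$$
\mathbb E\big[\kappa_i(E_i);\,i\in Y\big]=\mathbb E[C_i(\sigma_i)],\qquad
\mathbb E[cA_i(T)]=\mathbb E\int_0^{\sigma_i}F_i(x)w_i(x)\,dx. \tag{1}
$$

Given a policy, consider the following contracts. The principal orders each firm to follow the policy, and she may disclose anything else she knows.

- If $\mu_i>0$, firm $i$ receives $c/\lambda_i$ for a breakthrough and $c/\mu_i$ for a breakdown.
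- If $\mu_i=0$, let $\mathcal G^i_t$ be the information that firm $i$ receives before date $t$ when it is held unresolved. A breakthrough at $t$ pays (a jointly measurable version of)

$$
B_i(t)=\mathbb E\big[F_i(\sigma_i)\mid\mathcal G^i_t\big]. \tag{2}
$$

**Theorem 1 (Optimality among all mechanisms).** *Fix any technologies and any horizon.*

*(i) In every equilibrium of every mechanism, firm $i$'s expected payment is at least $\mathbb E[C_i(\sigma_i)]$.*

*(ii) For every policy and every disclosure rule, the contracts above implement the policy and pay firm $i$ exactly $\mathbb E[C_i(\sigma_i)]$ in expectation.*

*(iii) Interdependent contracts attain $\Pi^*$, and*

$$
\Pi^*=\max_{\text{policies}}\ \mathbb E\Big[V(|Y|)-\sum_{i\in Y}\kappa_i(E_i)\Big]. \tag{3}
$$

*The maximum is attained without randomization.*

*Proof.* Fix a firm and omit its index.

**Step 1: A lower bound on payments.** Let $P$ be the firm's expected equilibrium payment, which we may assume finite. For $\varepsilon\in(0,1]$, define $\phi$ on $[0,T]$ by

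$$
H(\phi(x))=(1-\varepsilon)H(x).
$$

Then $\phi(x)\le x$. Since $w$ is decreasing, $\phi'(x)=(1-\varepsilon)w(x)/w(\phi(x))$ lies in $[0,1]$.

Consider this deviation. The firm runs its equilibrium strategy notionally and sends the messages that the strategy prescribes. When the notional cumulative effort is $x$, its actual cumulative effort is $\phi(x)$. The bound on $\phi'$ makes this feasible.

The firm now succeeds by notional effort $x\le T$ with probability $(1-\varepsilon)H(x)$. Since effort is hidden, the law of observable play is a mixture. With weight $1-\varepsilon$ it is the equilibrium law, and with weight $\varepsilon$ it is the law when the firm is held unresolved. Payments are nonnegative, so the deviation earns an expected payment of at least $(1-\varepsilon)P$. Its expected cost is $\mathbb E\int_0^{\phi(\sigma)}Fw$. By (1), equilibrium requires

$$
\varepsilon P\ \ge\ \mathbb E\int_{\phi(\sigma)}^{\sigma}F(x)w(x)\,dx. \tag{4}
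$$

If $\mu>0$, taking $\varepsilon=1$ gives $P\ge\mathbb E[C(\sigma)]$. If $\mu=0$, then $F$ is increasing, so the right side of (4) is at least $\varepsilon\,\mathbb E[F(\phi(\sigma))H(\sigma)]$. Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $P\ge\mathbb E[F(\sigma)H(\sigma)]=\mathbb E[C(\sigma)]$.

The mixture argument with $\varepsilon<1$ is asserted and used only for $\mu=0$, where success is the firm's only outcome. For $\mu>0$ we use only $\varepsilon=1$, which is complete shirking.

**Step 2: Implementation.** Suppose the other firms obey their orders. The firm's payment is fixed as soon as it is resolved, so later play is irrelevant to it. A strategy is thus a plan $\alpha(t)$, measurable with respect to $\mathcal G_t$, to be followed while unresolved. Let $a(t)=\int_0^t\alpha$. The plan is independent of the firm's own threshold.

If $\mu>0$, the expected payment per unit of effort at $x$ is $c\delta e^{-\lambda x}+c(1-\delta)e^{-\mu x}=cS(x)$. Every plan earns zero, so obedience is optimal. The expected payment is $\mathbb E[C(\sigma)]$.

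If $\mu=0$, the plan earns

$$
\begin{aligned}
\mathbb E\int_0^T\big[B(t)-F(a(t))\big]w(a(t))\alpha(t)\,dt
&=\mathbb E\int_0^T\big[F(\sigma)-F(a(t))\big]w(a(t))\alpha(t)\,dt\\
&=\mathbb E\int_0^{a(T)}\big[F(\sigma)-F(x)\big]w(x)\,dx.
\end{aligned} \tag{5}
$$

The first equality uses (2), Fubini's theorem, and iterated expectations. The last integrand is positive for $x<\sigma$ and negative for $x>\sigma$. The integral is therefore maximized in every realization by $a(T)=\sigma$, which obedience achieves. The same calculation shows that the expected payment under obedience is $\mathbb E[F(\sigma)H(\sigma)]$.

**Step 3: The principal's problem.** Steps 1 and 2 and equation (1) give (3) with a supremum. Appendix A shows that a nonrandomized policy attains it. ∎

Equation (5) explains why delay and partial effort are easy to enforce. The firm behaves as if it were paid the constant prize $F_i(\sigma_i)$, for which its quota is the ideal amount of work. It then cares only about its total effort, and the principal is free to choose the timing.

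The theorem also bears on the comparison with contests. No contest, whatever its sharing and disclosure rules, is cheaper than the contracts above that induce the same experimentation. The long-horizon advantage of fixed-prize contests in QS's Corollary 1 therefore rests on the constancy of contractual payments in that comparison.

## 4. Long Horizons: The Ascending Clock

### 4.1. Downward Drift

Suppose $\lambda_i>\mu_i$ for all $i$, so that each $\kappa_i$ is strictly increasing. Let $Z_i=\kappa_i(E_i)$ if approach $i$ is feasible and $E_i\le T$, and let $Z_i=\infty$ otherwise. By (3),

$$
\Pi^*\le\bar\Pi:=\mathbb E\max_{I\subseteq\{1,\dots,n\}}\Big[V(|I|)-\sum_{i\in I}Z_i\Big]. \tag{6}
$$

Write $\log^+y=\log\max\{y,1\}$. For a price $z\ge0$, define

$$
X_i(z)=\min\Big\{T,\ \frac1{g_i}\log^+\frac{\lambda_iz/c-1}{\beta_i}\Big\},\qquad
L(z)=\int_0^z\max_iX_i'(y)\,dy.
$$

Thus $X_i(z)$ is the effort at which firm $i$'s virtual cost reaches $z$, truncated to $[0,T]$. Its derivative is $1/[g_i(z-c/\lambda_i)]$ on $(\kappa_i(0),\kappa_i(T))$ and zero outside. Also let

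$$
N(z)=\#\{i:Z_i\le z\},\qquad m(z)=\#\{0\le k<n:\Delta V(k)>z\}.
$$

The supply $N(z)$ is a sum of independent Bernoulli variables with means $H_i(X_i(z))$. The quantity $m(z)$ is the principal's demand.

The *clock policy* raises the price from zero and passes $z$ at date $L(z)$. At that date every unresolved firm has cumulative effort $X_i(z)$. All work stops as soon as $z\ge\Delta V(k)$, where $k$ is the current number of successes. Firm $i$ works at the rate $X_i'/\max_jX_j'\le1$, and price ranges with no scheduled work take no time. The clock needs at most

$$
L^*=L(\Delta V(0))\ \le\ \bar T:=\sum_i\frac1{g_i}\log^+\frac{\lambda_i\Delta V(0)/c-1}{\beta_i}
$$

units of time. The bound $\bar T$ does not depend on $T$.

**Theorem 2 (Optimal policy for asymmetric technologies).** *Suppose $\lambda_i>\mu_i\ge0$ for all $i$.*

*(i) If $L^*\le T$, and in particular if $T\ge\bar T$, then the clock policy with the contracts of Theorem 1 is optimal among all mechanisms, and*

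$$
\Pi^*=\bar\Pi=\int_0^{\Delta V(0)}\mathbb E\big[\min\{N(z),m(z)\}\big]\,dz.
$$

*(ii) If $V(k)=v\min\{k,1\}$, then $\Pi^*=\bar\Pi$ if and only if $L^*\le T$.*

*Proof.* **Step 1: The clock attains the bound.** Let $Z_{(1)}\le\dots\le Z_{(n)}$ be the order statistics. The $Z_i$ have no finite atoms, so ties can be ignored. Unless the clock has stopped, firm $i$ succeeds when the price reaches $Z_i$. Successes therefore arrive in increasing order of virtual cost.

By concavity, the $k$th success occurs exactly when $Z_{(k)}<\Delta V(k-1)$. The realized objective in (3) is

$$
\sum_{k=1}^n\big(\Delta V(k-1)-Z_{(k)}\big)^+=\int_0^{\Delta V(0)}\min\{N(z),m(z)\}\,dz.
$$

The differences $\Delta V(k-1)-Z_{(k)}$ are nonincreasing in $k$, so this sum is the maximum in (6). This proves (i).

**Step 2: Attaining the bound takes time $L^*$.** Let $V(k)=v\min\{k,1\}$ and suppose $\Pi^*=\bar\Pi$. Take a nonrandomized optimal policy. Its set $Y$ attains the maximum in (6) almost surely. Let $a(t)$ be its effort vector along the history with no outcomes, and put

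$$
z(t)=\max\{\kappa_i(a_i(t)):a_i(t)>0\},
$$

with $z(t)=0$ if no firm has worked. Then $a_j(t)\le X_j(z(t))$ for every $j$.

Suppose this inequality is strict for some $j$, and let $i\ne j$ attain the maximum defining $z(t)$. With positive probability both approaches are feasible, $E_i$ is slightly below $a_i(t)$, $E_j$ is slightly above $a_j(t)$, and all other thresholds exceed $T$. On this event $i\in Y$ although $Z_j<Z_i$, a contradiction. Hence $a(t)=X(z(t))$.

Moreover, $a_j(T)\ge X_j(v)$ for every $j$. Otherwise, with positive probability nobody succeeds although $Z_j<v$.

The path $a$ thus travels continuously and monotonically along the curve $z\mapsto X(z)$, from $0$ at least as far as $X(v)$. That arc has length $L^*$ in the maximum norm. Since $a$ is 1-Lipschitz in this norm, $T\ge L^*$. ∎

The payments are explicit as well. Let $z_{-i}=\inf\{z:\#\{j\ne i:Z_j\le z\}\ge m(z)\}$ be the price at which the clock would stop without firm $i$. If $\mu_i=0$ and only the end of the clock is announced, then a success at price $z$ pays $\mathbb E[F_i(X_i(z_{-i}))\mid z_{-i}\ge z]$.

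**Corollary 1 (Symmetric technologies).** *Suppose firms are identical and $\lambda>\mu\ge0$. For every $T$, it is optimal among all mechanisms to have all unresolved firms work at full effort until $T$ or until $\kappa(t)\ge\Delta V(k)$, where $k$ is the current number of successes.*

*Proof.* All $X_i$ coincide, so $L^*=X_1(\Delta V(0))\le T$ and the clock is the stated rule. ∎

These are the rules in Theorems 1 and 5 of QS. The restrictions imposed in those theorems therefore cost nothing under symmetry.

**Example 1.** QS's Example 2 has $c=1$, $T=4$, $V(k)=80\min\{k,1\}$, pure good news, $(\delta_1,\lambda_1)=(0.6,2)$, and $(\delta_2,\lambda_2)=(0.3,0.4)$. They report a payoff of $42.90$ for rank-contingent contests and $46.70$ for constant-payment contracts.

Under the clock, firm 1 works alone until date $0.79$. Firm 2 then enters at full effort, and firm 1 slows to a rate between $0.14$ and $0.20$. Here $L^*\approx4.02$ and $\bar\Pi\approx47.277$. The clock narrowly fails to fit, so $\Pi^*<\bar\Pi$. Cutting it off at date $4$ loses less than $0.001$, however. The optimum over all mechanisms is thus $47.28$ to two decimals.

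### 4.2. Arbitrary Drift

Now suppose $U=\{i:\mu_i\ge\lambda_i\}$ is nonempty. For $i\in U$ the virtual cost is nonincreasing, and the relevant price is its average,

$$
\bar\kappa_i=C_i(\infty)/\delta_i=c/\lambda_i+c\beta_i/\mu_i.
$$

For these firms set $Z_i=\bar\kappa_i$ if the approach is feasible and $Z_i=\infty$ otherwise. Define $\bar\Pi$ by the formula in (6), and compute $L^*$ from the firms outside $U$ (with $L^*=0$ if there are none).

**Proposition 1.** *If $T>L^*$ and $d=(T-L^*)/|U|$, then*

$$
\bar\Pi-\Delta V(0)\sum_{i\in U}\delta_ie^{-\lambda_id}\ \le\ \Pi^*\ \le\ \bar\Pi.
$$

*The lower bound is earned by the clock that pauses at each price $\bar\kappa_i$, $i\in U$, to let firm $i$ work alone at full effort for time $d$.*

*Proof.* For $i\in U$, monotonicity of $\kappa_i$ gives $C_i(x)\ge\bar\kappa_iH_i(x)$. Hence $\mathbb E[C_i(\sigma_i)]\ge\mathbb E[Z_i;i\in Y]$, and the upper bound follows from Theorem 1.

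In the modified clock, tied firms are taken one at a time, and the stopping rule is checked before each pause. Let $Z'$ equal $Z$, except that $Z_i'=\infty$ when $i\in U$ and $E_i>d$. As in Theorem 2, the policy selects a maximizing set for $Z'$.

Firms in $U$ with $\bar\kappa_i\ge\Delta V(0)$ never work and do not affect the maximum. For each other $i\in U$, replacing $Z_i$ by $Z_i'$ lowers the expected maximum by at most $(\Delta V(0)-\bar\kappa_i)\delta_ie^{-\lambda_id}$. This firm's quota is $0$ or $d$, and

$$
C_i(d)\le C_i(\infty)=\bar\kappa_iH_i(d)+\bar\kappa_i\delta_ie^{-\lambda_id}.
$$

Its expected payment therefore exceeds $\mathbb E[Z_i';i\in Y]$ by at most $\bar\kappa_i\delta_ie^{-\lambda_id}$. Adding the two losses proves the lower bound. ∎

## 5. Arbitrary Horizons: Simple Contracts and Hardness

### 5.1. Contracts That Only Terminate

A *stopping policy* has each firm work at full effort from date zero until it is resolved or permanently terminated. These are the policies covered by QS's Theorem 1.

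**Theorem 3 (Sharp guarantee for stopping policies).** *Suppose $\lambda_i>\mu_i\ge0$ for all $i$.*

*(i) For every $T$, there are contracts with constant payments, individual deadlines, and a common success cutoff that induce a stopping policy and earn at least $\bar\Pi/2\ge\Pi^*/2$.*

*(ii) For every $r\in[0,1)$ and $\rho>1/2$, there is an instance with $\mu_i=r\lambda_i$ for all $i$ in which every mechanism that induces a stopping policy earns less than $\rho\,\Pi^*$.*

*Proof of (i).* We may assume $\Delta V(0)>0$.

**Step 1: The contracts.** Let $p$ be the least price with $\mathbb P(N(p)\ge m(p))\ge1/2$. It exists by monotonicity and right-continuity, and $0<p\le\Delta V(0)$. Let $M=\#\{0\le k<n:\Delta V(k)\ge p\}$. For $z$ just below $p$ we have $m(z)=M$. Since the $Z_i$ have no finite atoms, $\mathbb P(N(p)<M)\ge1/2$.

Give firm $i$ the deadline $X_i(p)$, and terminate all firms at the $M$th success. If $\mu_i>0$, use the zero-rent payments of Section 3. If $\mu_i=0$, pay the constant prize $F_i(X_i(p))$. In the latter case the $x$th unit of effort before termination earns $[F_i(X_i(p))-F_i(x)]w_i(x)\ge0$ regardless of its date. Full effort is therefore optimal, and $|Y|=\min\{N(p),M\}$.

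**Step 2: The payoff.** Put $R_i=Z_i$ if $\mu_i>0$ and $R_i=F_i(X_i(p))$ if $\mu_i=0$. In both cases $R_i\le p$ on $\{Z_i\le p\}$, and

$$
\mathbb E[p-R_i;Z_i\le p]=pH_i(X_i(p))-C_i(X_i(p))=\mathbb E(p-Z_i)^+.
$$

The principal earns

$$
\mathbb E\big[V(|Y|)-p|Y|\big]+\sum_i\mathbb E[p-R_i;\,i\in Y].
$$

The first integrand is always nonnegative, and it equals $\sum_k(\Delta V(k)-p)^+$ when $N(p)\ge m(p)$. Firm $i$ succeeds if $Z_i\le p$ and fewer than $M$ other firms have $Z_j\le p$. The latter event is independent of $\omega_i$ and has probability at least $1/2$. The payoff is thus at least

$$
\frac12\Big[\sum_k(\Delta V(k)-p)^++\sum_i\mathbb E(p-Z_i)^+\Big].
$$

Adding and subtracting $p|I|$ in (6) shows that the bracket is at least $\bar\Pi$. ∎

Part (ii) is proved in Appendix B. The example has one cheap long shot and many quick approaches that are barely profitable. The principal would like to try the long shot first and keep the others in reserve. A stopping policy must use the quick approaches at once or give them up.

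### 5.2. The Exact Optimum

When the deadline binds, the principal must decide whether to start a firm before she knows that it will be needed. We formalize this as the *early-effort problem*.

The input is an instance with rational parameters written in binary, a firm $j$, and a rational date $\eta\in(0,T]$. An algorithm must answer "work" if every optimal policy has $\mathbb E[A_j(\eta)]>\eta/2$. It must answer "wait" if every optimal policy has $\mathbb E[A_j(\eta)]<\eta/2$. In other cases either answer is accepted.

**Theorem 4 (Hardness).** *Fix any rational $r\ge0$. Unless P = NP, no polynomial-time algorithm solves the early-effort problem, even for instances with $T=1$, $\mu_i=r\lambda_i$ for all $i$, and $V(k)=k+\min\{k,l\}$ for an integer $l$.*

The proof is in Appendix C. The theorem covers pure good news ($r=0$), mixed news with downward drift ($0<r<1$), and the remaining drifts ($r\ge1$).

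The option to pause a marginal firm has a value that depends on the total success rate of its surviving rivals. That rate is a subset sum of the individual rates. The decision to start a second marginal firm reveals the value of this option, and hence whether a given subset sum can occur.

## 6. Conclusion

Interdependent contracts are optimal among all mechanisms in this environment, provided they can pace firms and adjust breakthrough payments over time. With identical firms and downward drift, termination alone is enough. With dissimilar firms, termination alone may forfeit half of the payoff, and an ascending clock is optimal when there is time to run it.

For short horizons we have given the recursion of Appendix A, a one-half guarantee under downward drift, and a hardness result. The hardness proof uses exponentially small rates and concerns exact optimality. It leaves open whether the optimal payoff can be approximated arbitrarily well in polynomial time. We have also proved the horizon condition of Theorem 2 necessary only when one innovation is wanted. It is not necessary for every $V$: with linear $V$, independent contracts attain $\bar\Pi$ at every horizon.

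## A. Appendix: Omitted Proof in Section 3

We show that the supremum in (3) is attained. Let $\tilde w_i(x)=(1-\delta_i)\mu_ie^{-\mu_ix}$ be the breakdown density. A state consists of the set $I$ of unresolved firms, the number $k$ of successes, the date $t$, and efforts $x\in[0,t]^I$. Write $S_I(x)=\prod_{j\in I}S_j(x_j)$. Set $W_{\varnothing,k}=V(k)$, and define recursively

$$
\begin{aligned}
S_I(x)W_{I,k}(t,x)=\max_a\Big\{&S_I(a(T))V(k)\\
&+\sum_{i\in I}\int_t^TS_{I\setminus i}(a)\,w_i(a_i)\big[W_{I\setminus i,k+1}(u,a_{-i})-\kappa_i(a_i)\big]\,da_i(u)\\
&+\sum_{i\in I}\int_t^TS_{I\setminus i}(a)\,\tilde w_i(a_i)\,W_{I\setminus i,k}(u,a_{-i})\,da_i(u)\Big\}.
\end{aligned}
$$

Here $a(u)=x+e(u)-e(t)$, and $e$ ranges over paths on $[0,T]$ that start at zero and have nondecreasing 1-Lipschitz coordinates. This set of paths is compact in the uniform norm.

Suppose the functions $W$ for smaller sets are continuous. The expression in braces is then continuous in $(t,x,e)$. Indeed, Stieltjes integrals converge when continuous integrands and monotone Lipschitz integrators both converge uniformly. By the maximum theorem, $W_{I,k}$ is continuous and the maximizers admit a Borel selection.

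A nonrandomized policy follows some path $a$ until the next outcome, which almost surely involves a single firm. It then continues as a policy for the smaller problem. By induction its value is at most $W$, and following the selected maximizers attains $W$. Conditioning on $\xi$ shows that randomization cannot do better. ∎

## B. Appendix: Omitted Proof in Section 5.1

*Proof of Theorem 3(ii).* Let $c=1$, $V(k)=\min\{k,1\}$, and $\mu_i=r\lambda_i$. Then $g_i=\gamma\lambda_i$ for a constant $\gamma>0$. Fix a small $\varepsilon>0$.

**Step 1: The instance.** Firm $0$ has $\delta_0=\varepsilon$. Given feasibility, $\lambda_0E_0$ is standard exponential, so $\kappa_0(E_0)\to0$ in probability as $\lambda_0\to\infty$. Fix $\lambda_0$ so large that

$$
\mathbb E[(1-\kappa_0(E_0))^+;\ \text{approach }0\text{ feasible}]\ge\varepsilon(1-\varepsilon).
$$

The other $n-1$ firms have rate $\lambda$ and prior $1/[\lambda(1-\varepsilon)]$. Their virtual cost is $1/\lambda+(1-\varepsilon-1/\lambda)e^{\gamma\lambda x}$. It starts at $1-\varepsilon$ and reaches $1$ at an effort $u$ that tends to zero as $\lambda\to\infty$. Fix $\lambda$ so large that $\lambda_0u\le\varepsilon$.

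Take $T=\bar T$, so that $\Pi^*=\bar\Pi$. As $n\to\infty$, $\min_{j\ne0}Z_j\to1-\varepsilon$ in probability. Therefore

$$
\Pi^*\to\mathbb E\max\{1-Z_0,\varepsilon\}\ge2\varepsilon(1-\varepsilon).
$$

**Step 2: Stopping policies.** Under a stopping policy, a successful firm $j$ succeeds at date $E_j$. The realized objective in (3) is at most $1-Z_j$, where $j$ is the first firm to succeed. For $j\ne0$ this is at most $\varepsilon$, and it is negative if the success comes after date $u$.

Let $\Omega$ be the event that some $j\ne0$ succeeds by date $u$ when firm $0$ is held unresolved. It is independent of $\omega_0$. On $\{E_0>u\}$, the objective is at most $\varepsilon$ if $\Omega$ occurs. If $\Omega$ fails, it is at most the indicator that approach $0$ is feasible. These cases contribute at most $\varepsilon\mathbb P(\Omega)+\varepsilon\mathbb P(\Omega^c)=\varepsilon$.

The event $\{E_0\le u\}$ contributes at most $\varepsilon\lambda_0u$ when approach $0$ is feasible and at most $\varepsilon\mu_0u$ when it is not. The total is at most $\varepsilon+2\varepsilon^2$. By Theorem 1(i), this bounds the payoff of every mechanism that induces a stopping policy. The ratio $(1+2\varepsilon)/[2(1-\varepsilon)]$ tends to $1/2$ as $\varepsilon\downarrow0$. ∎

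## C. Appendix: Omitted Proof in Section 5.2

*Proof of Theorem 4.* Take positive integers $s_1,\dots,s_q$ with sum $s$, and integers $1\le b\le s$ and $1\le m\le q$. For $D\subseteq\{1,\dots,q\}$, write $b_D=\sum_{i\notin D}s_i$. We use an algorithm for the early-effort problem to decide whether $b_D=b$ for some $D$ with $|D|=m-1$. Trying every $m$ then solves Subset Sum, which is NP-complete (Garey and Johnson, 1979).

Constants in $O(\cdot)$ depend only on $r$. For a sufficiently small rational $\varepsilon_0=\varepsilon_0(r)$, set

$$
\varepsilon=\varepsilon_0\,[4(q+1)s]^{-(2q+3)},\qquad c=\varepsilon^{m+1},\qquad \eta=c^3,\qquad T=1.
$$

These numbers have polynomial length. Let $V_l(k)=k+\min\{k,l\}$. There are two kinds of firms, all with $\mu=r\lambda$.

- *Main firm* $i\in\{1,\dots,q\}$ has $\delta_i=1/2$ and $\lambda_i=2\varepsilon s_i$. Its virtual cost on $[0,1]$ is at most $2c/\varepsilon<1$.
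- A *test firm of cost* $y\in[1,3]$ has $\lambda=c/y$ and $\delta=1-c^8$.

Until the end of Step 3 we replace the test firms' priors by $1$. Problem (3) still makes sense. A test firm then has constant virtual cost $y$ and succeeds at the constant rate $c/y$ per unit of effort.

**Step 1: The value with at most two test firms.** Let $V=V_l$. Given any policy, let the main firms work at full effort until resolved or $T$, and let the test firms act as before. This is nonanticipating, because information only arrives earlier. Each additional main success adds at least $1-\kappa_i>0$ to the objective. We may therefore assume that the main firms work throughout.

Let $K_t$ be their number of successes by date $t$. Let $P^l_t$ be the probability that $K_1\ge l$, conditional on their outcomes up to $t$. Let $\Pi_l$ be the value without test firms, and define

$$
\Psi_l(y)=\mathbb E\int_0^1(2-y-P_t^l)^+\,dt.
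$$

On $[1,3]$, this function is 1-Lipschitz and takes values in $[0,1]$.

Both test firms have thresholds below $1$ with probability at most $c^2$. Outside this event, a success by a test firm of cost $y$ adds $2-\mathbf 1\{K_1\ge l\}-y$ to the objective. Let $\alpha(t)$ be that firm's effort when the test firms are held unresolved. Given the main firms' outcomes and $\xi$, it succeeds with probability $(c/y)\int_0^1\alpha+O(c^2)$. Its expected contribution is thus

$$
\frac cy\,\mathbb E\int_0^1\alpha(t)(2-y-P^l_t)\,dt+O(c^2).
$$

Maximizing pointwise shows that the optimal value is

$$
\Pi_l+\sum_{\text{test firms }y}\frac cy\,\Psi_l(y)+O(c^2). \tag{7}
$$

**Step 2: The gain from an immediate success.** Take $V=V_{m+1}$ and two test firms of costs $y$ and $z$. We call the second one firm $z$. Let $W$ be the optimal value. Let $W^+$ be the optimal value, net of the cost $z$, if firm $z$ succeeds at date zero. Put $\Gamma=W^+-W$.

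Since $V_{m+1}(k+1)=2+V_m(k)$, formula (7) applies to both values. Define

$$
z_0=2+\Pi_m-\Pi_{m+1}=2-\mathbb P(K_1\ge m+1)\in[3/2,2],\qquad f(z)=\Psi_{m+1}(z)/z.
$$

Then

$$
\Gamma=z_0-z+\frac cy\big[\Psi_m(y)-\Psi_{m+1}(y)\big]-cf(z)+O(c^2).
$$

Let

$$
\zeta(y)=z_0-cf(z_0)+\frac cy\big[\Psi_m(y)-\Psi_{m+1}(y)\big]. \tag{8}
$$

Because $f$ is 2-Lipschitz and $\zeta(y)-z_0=O(c)$,

$$
\Gamma=(\zeta(y)-z)(1+O(c))+O(c^2). \tag{9}
$$

**Step 3: The sign of $\Gamma$ determines early effort.** We claim that the required answer for firm $z$ is "work" if $\Gamma\ge c^2$ and "wait" if $\Gamma\le-c^2$.

Suppose no outcome has occurred before a date $t\le\eta$. The optimal continuation value is then $W+O(q\eta)$, and it is $W^++O(q\eta)$ if firm $z$ succeeds at $t$. To see this, note that realized objectives are $O(q)$ and that the continuation problem differs from the initial one in only three ways:

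- the law of the remaining thresholds and feasibility states has moved by $O(\eta)$ in total variation;
- each virtual cost function has shifted by $O(\eta)$;
- time $t$ has been lost, during which an outcome would occur with probability $O(\eta)$.

These errors together are less than $c^2/2$.

Fix a policy. Let $\alpha$ be firm $z$'s effort, and let $\tau$ be the earlier of $\eta$ and the date of the first outcome. Then $\mathbb E\tau=\eta-O(\eta^2)$.

Suppose first that $\Gamma\ge c^2$ and $\mathbb E[A_z(\eta)]\le2\eta/3$. Give firm $z$ the additional effort $1-\alpha$ until $\tau$. Its technology is memoryless, so we may regard this effort as generating an independent stream of successes. If that stream produces a success before $\tau$, continue optimally. Otherwise follow the original policy. The first event has probability at least

$$
\frac c4\,\mathbb E\int_0^\tau(1-\alpha)\,dt\ge\frac{c\eta}{16},
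$$

and the conditional gain on it is at least $c^2/2$. The policy is improved by at least $c^6/32$.

Suppose next that $\Gamma\le-c^2$ and $\mathbb E[A_z(\eta)]\ge\eta/3$. Keep firm $z$ idle until $\tau$, and simulate its success process with a randomization device. If the first outcome is a simulated success before $\eta$, continue optimally from the true state. Otherwise follow the original policy. The first event has probability $(c/z)\,\mathbb E\int_0^\tau\alpha\,dt\ge c\eta/12$, and the conditional gain is again at least $c^2/2$. The improvement is at least $c^6/32$.

Now restore the priors $1-c^8$. This changes the value of every policy by $O(qc^8)$ and changes $\mathbb E[A_z(\eta)]$ by $O(c^8\eta)$. An optimal policy for the true instance is therefore less than $c^6/32$ from optimal in the problem just analyzed. The claim follows.

**Step 4: Bisection.** By (9) and Step 3, the algorithm reveals the sign of $\zeta(y)-z$ whenever $|\zeta(y)-z|$ exceeds a fixed multiple of $c^2$. Bisection over $z\in[1,3]$ thus finds $\zeta(y)$ within $O(c^2)$, using $O(\log(1/c))$ calls. Multiplying (8) by $y/c$, we can evaluate

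$$
\Psi_m(y)-\Psi_{m+1}(y)+(\text{a fixed linear function of }y) \tag{10}
$$

within $O(c)$ in polynomial time, at any rational $y\in[1,3]$ of polynomial length.

**Step 5: A piecewise polynomial.** Put $y=2-\varepsilon u$ with $u\in[1/2,s+1/2]$. Since $P^l$ is a martingale,

$$
\Psi_l(y)=\varepsilon u-P_0^l+\mathbb E\int_0^1(P_t^l-\varepsilon u)^+\,dt.
$$

A main firm that is unresolved at $t$ later succeeds with probability $\varepsilon s_i(1-t)(1+O(\varepsilon s))$, which is at most $2\varepsilon s_i$. We split the last expectation according to $K_t$.

- If $K_t\ge l$, the integrand is $1-\varepsilon u$, which is affine in $u$.
- If $K_t\le l-2$, then $P_t^l\le2(\varepsilon s)^2\le\varepsilon u$, and the integrand is zero.
- The event $K_t=l-1$ has probability at most $(\varepsilon s)^{l-1}$, and on it the integrand is at most $2\varepsilon s$.

For $l=m+1$, the third case contributes $O((\varepsilon s)^{m+1})$. For $l=m$, the histories in the third case that include a breakdown have probability $O((\varepsilon s)^m)$, so they also contribute $O((\varepsilon s)^{m+1})$.

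In each remaining history, a set $D$ of $m-1$ firms has succeeded and the rest are unresolved. Such a history has probability $(\varepsilon t)^{m-1}\big(\prod_{i\in D}s_i\big)(1+O(\varepsilon s))$, and on it $P_t^m=\varepsilon(1-t)b_D+O((\varepsilon s)^2)$. Since $\sum_D\prod_{i\in D}s_i\le s^{m-1}$, expression (10) equals

$$
(\text{an affine function of }u)+\varepsilon^m\Phi(u)+O\big((\varepsilon s)^{m+1}\big),
$$

where

$$
\begin{aligned}
\Phi(u)&=\sum_{|D|=m-1}\Big(\prod_{i\in D}s_i\Big)\int_0^1t^{m-1}\big((1-t)b_D-u\big)^+dt\\
&=\sum_{|D|=m-1}\frac{\prod_{i\in D}s_i}{m(m+1)\,b_D^m}\big[(b_D-u)^+\big]^{m+1}.
\end{aligned}
$$

**Step 6: Detecting the target.** Let $h=1/(2m+2)$ and $u_j=b+(j-1)h$ for $j=0,\dots,m+2$. These points lie in $[b-1/2,b+1/2]$. Consider

$$
\Lambda=\sum_{j=0}^{m+2}(-1)^j\binom{m+2}{j}\Phi(u_j).
$$

This finite difference annihilates polynomials of degree at most $m+1$, including the affine term in Step 5. By Steps 4 and 5, we can compute $\Lambda$ within $O(2^m\varepsilon s^{m+1})$.

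A term of $\Phi$ with $b_D\ge b+1$ is a polynomial of degree $m+1$ on the interval, so it contributes zero. A term with $b_D\le b-1$ vanishes on the interval. A term with $b_D=b$ is nonzero only at $u_0$, and its contribution is positive. Hence $\Lambda=0$ if no set $D$ has $b_D=b$, and otherwise

$$
\Lambda\ge\frac{h^{m+1}}{m(m+1)s^m}.
$$

By the choice of $\varepsilon$, the error is less than half of this lower bound. We can therefore distinguish the two cases in polynomial time. ∎
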